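\documentclass{amsart}
\usepackage{amssymb}
\title[Residual $p$-finiteness of mapping tori]{Immersions of trees and residual $p$-finiteness of mapping tori of group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cy}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\HNN}{\mathrm{HNN}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Borisov and Sapir proved that the mapping torus of an injective endomorphism of a finitely generated free group is virtually residually $p$ for all large primes $p$. We find the exact set of such primes: $p$ fails if and only if the mapping torus contains a Baumslag--Solitar group $\BS(1,n)$ with $p\mid n$. The same criterion holds for endomorphisms of hyperbolic groups that are virtually residually $p$. The method combines immersions of trees with quotients of free products by finite-index subgroups of their factors. We also extend the theorem on large primes to all finitely generated linear groups of characteristic zero.
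\end{abstract}

\maketitle

\section{Introduction}

This paper builds on the work of Borisov and Sapir \cite{BS1,BS2} on finite quotients of mapping tori. The \emph{mapping torus} of an endomorphism $\phi$ of a group $G$ is
\[
\HNN_\phi(G)=\la G,t\mid txt^{-1}=\phi(x),\ x\in G\ra .
\]
It is residually finite if $G$ is finitely generated and linear and $\phi$ is injective \cite{BS1}. Call a group \emph{residually $p$} if its homomorphisms to finite $p$-groups separate its elements. The main theorem of \cite{BS2} says that for a free group $F$ of finite rank, $\HNN_\phi(F)$ is virtually residually $p$ for every sufficiently large prime $p$. This is so although $\HNN_\phi(F)$ need not be linear \cite{DS}. The threshold for $p$ comes from reducing an algebraic variety modulo $p$, and the argument says nothing about the primes below it.

All primes have been reached in two situations. One is the classical case where $\phi$ is an automorphism. The other is the case where the mapping torus is virtually special. By Hagen and Wise \cite{HW} and Agol \cite{Ag}, this includes hyperbolic mapping tori of irreducible train track maps. The recent preprint \cite{Op} extends virtual specialness to all hyperbolic groups $\HNN_\phi(F)$. By Mutanguha \cite{Mu2}, these are the mapping tori that contain none of the groups
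\[
\BS(1,n)=\la a,s\mid sas^{-1}=a^n\ra,\qquad n\ne 0 .
\]

In general some primes must be excluded. A subgroup of finite index in $\BS(1,n)$ contains elements $x=a^i$ and $y=s^j$ with $i,j\ge1$, and $yxy^{-1}=x^{n^j}$. If $p\mid n$, then the image of $x$ in a finite $p$-group has the same order as its $n^j$-th power, so it is trivial. Thus a virtually residually $p$ group contains no $\BS(1,n)$ with $p\mid n$. We prove that there is no other obstruction.

\begin{theo}\label{main}
Let $\phi$ be an injective endomorphism of a free group $F$ of finite rank, and let $p$ be a prime. The following are equivalent.
\begin{enumerate}
\item $\HNN_\phi(F)$ is virtually residually $p$.
\item $\HNN_\phi(F)$ has no subgroup $\BS(1,n)$ with $p\mid n$.
\item There are no $u\in F\setminus\{1\}$, $k\ge1$ and $n\in p\Z$ such that $\phi^k(u)$ is conjugate in $F$ to $u^n$.
\end{enumerate}
Moreover, $F$ has a $\phi$-invariant subgroup $F_0$ of finite index such that, for every prime $p$ satisfying these conditions, $\HNN_{\phi^k}(F_0)$ is residually $p$ for some $k\ge 1$.
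\end{theo}

Injectivity is no restriction: any $\phi$ is injective on some $\phi^m(F)$, and restricting to this subgroup does not change the mapping torus. The theorem has the following explicit consequence, which contains the result of \cite{BS2}.

\begin{cy}\label{eigen}
Let $\delta\in\Z$ be the product of the non-zero eigenvalues of $\phi$ on $F/[F,F]$, counted with multiplicity. Then $\HNN_\phi(F)$ is virtually residually $p$ for every prime $p\nmid\delta$.
\end{cy}

For instance, if $\phi(F)\subseteq[F,F]$, then $\delta=1$ and every prime works. Our proof goes through free products, and it applies to other base groups as well.

\begin{theo}\label{hyp}
Let $\phi$ be an injective endomorphism of a hyperbolic group $G$. Then $\HNN_\phi(G)$ is residually finite if and only if $G$ is. It is virtually residually $p$ if and only if $G$ is virtually residually $p$ and $\HNN_\phi(G)$ has no subgroup $\BS(1,n)$ with $p\mid n$.
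\end{theo}

A separate argument shows that the result of \cite{BS2} holds for the base groups of \cite{BS1}, in characteristic zero.

\begin{theo}\label{lin}
Let $\phi$ be an injective endomorphism of a finitely generated linear group $G$ over a field of characteristic zero. Then $\HNN_\phi(G)$ is virtually residually $p$ for all but finitely many primes $p$.
\end{theo}

The proof of Theorem \ref{main} can be seen in the example
\[
H=\la a,b,t\mid tat^{-1}=a^2,\ tbt^{-1}=baba^{-1}b\ra .
\]
This group contains $\BS(1,2)$, so it is neither hyperbolic nor virtually residually $2$. Here $\delta=6$, but $H$ is virtually residually $p$ for every odd $p$, including $p=3$. To see why, enlarge $\la a\ra$ to the group $V=\bigcup_i t^{-i}\la a\ra t^i\cong\Z[1/2]$, on which $\phi$ is an automorphism. Then $H$ is also the mapping torus of an endomorphism of $V*\la b\ra$. Now kill the subgroup of index $3$ in $V$. The quotient $\Z/3\Z*\la b\ra$ has a free subgroup of index $3$ with basis $b_i=a^iba^{-i}$, on which $\phi$ acts by
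\[
b_0\mapsto b_0b_1b_0,\qquad b_1\mapsto b_2b_0b_2,\qquad b_2\mapsto b_1b_2b_1 .
\]
This is an immersion of a rose with primitive transition matrix. The letter $b_0$ is followed by $b_1$ in one of these words and by $b_2$ in another, and this forces the mapping torus to be hyperbolic. So the new mapping torus is virtually residually $p$ for all $p$ (Lemma \ref{graph}). What we have killed in $V*\la b\ra$ is a free product of copies of $\Z[1/2]$, which is residually $p$ for odd $p$. Lemma \ref{fill} lifts the conclusion from the quotient to $H$.

The general case needs two more ingredients.
\begin{itemize}
\item Invariant free factors may be nested, so the enlargement has to be repeated. We use induction on a complexity of free products (Section \ref{sect3}).
\item When no further reduction is possible, we need an immersion that survives in the quotient. It is constructed in Section \ref{sect2}, by adapting to free products the method of long and short edges that Mutanguha \cite{Mu2} used for free groups, following earlier work of Reynolds \cite{Re}.
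\end{itemize}
Killing finite-index subgroups of free factors is a simple form of Dehn filling. Fillings of mapping tori are used, for other purposes, in \cite{Op} and by Nyberg-Brodda \cite{NB}. Our proofs do not depend on these two preprints. The deep results we use for Theorem \ref{main} are quoted in Theorem \ref{quoted}.

\section{Immersions of trees}\label{sect2}

A \emph{marked group} is a torsion-free group $\Gamma=V_1*\dots*V_s*F_r$, where $V_i\neq1$ and $F_r$ is free of rank $r$, together with the set $\V$ of all conjugates of the $V_i$. The $V_i$ need not be finitely generated, and $\V$ may be empty. Distinct members of $\V$ intersect trivially. The numbers $r$ and $s$ are determined by $\V$, and we call $2r+s$ the \emph{complexity} of $(\Gamma,\V)$.

\begin{df}\label{defs}
Let $(\Gamma,\V)$ be a marked group.
\begin{itemize}
\item A \emph{splitting} is a minimal action of $\Gamma$ on a simplicial tree with at least one edge, such that edge stabilizers are trivial and every member of $\V$ fixes a vertex.
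\item The \emph{vertex groups} of a splitting are its non-trivial vertex stabilizers. The splitting is \emph{exact} if they are precisely the members of $\V$.
\item A self-map $g$ of a splitting is \emph{$\phi$-equivariant} if $g(\gamma x)=\phi(\gamma)g(x)$ for all $\gamma$ and $x$.
\item An endomorphism $\phi$ of $\Gamma$ is \emph{indecomposable} if:
\begin{enumerate}
\item[(I1)] $\phi$ is injective and not surjective, and for all $V\in\V$ we have $\phi(V)\in\V$ and $\phi^{-1}(V)\in\V\cup\{1\}$;
\item[(I2)] no subgroup $\phi^k(\Gamma)$, $k\ge1$, fixes a vertex of a splitting;
\item[(I3)] if some $\phi^k$, $k\geq1$, maps every vertex group of a splitting into a vertex group, then that splitting is exact.
\end{enumerate}
\end{itemize}
\end{df}

We use the following standard facts. Suppose that $\Gamma$ acts on a tree with trivial edge stabilizers and no global fixed point, and that each member of $\V$ fixes a vertex. Then the union of the axes is the minimal invariant subtree. It is a splitting, and it contains every vertex with non-trivial stabilizer. A splitting has finitely many orbits of edges, since $\Gamma$ is generated by finitely many elements and members of $\V$. Collapsing an invariant proper set of edges gives another splitting. An exact splitting exists unless $\Gamma=1$ or $\Gamma\in\V$, and its quotient graph has first Betti number $r$.

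For the rest of this section $\Gamma$ is non-cyclic and $\phi$ is indecomposable. Then all powers of $\phi$ are indecomposable, and $\Gamma\notin\V$ by (I1).

\begin{lemma}\label{vol}
Let $T$ be an exact splitting and let $T_n\subseteq T$ be the minimal subtree of $\phi^n(\Gamma)$. With $\Gamma$ acting through $\phi^n$, the tree $T_n$ is an exact splitting. Its number of orbits of edges is strictly increasing in $n\ge0$.
\end{lemma}

\begin{proof}
The first statement follows from (I1). Since $T_{n+1}$ is obtained from $T_n$ as $T_1$ is obtained from $T$, it suffices to compare $T_1$ with $T$. Put $\Delta=\phi(\Gamma)$ and consider the map of graphs $\Delta\backslash T_1\to\Gamma\backslash T$. It is surjective on edges. Otherwise, collapsing all translates of $T_1$ would give a splitting in which $\Delta$ fixes a vertex, contrary to (I2).

Suppose that it is bijective on edges. Both graphs have Betti number $r$, so it is an isomorphism. Each graph has $s$ vertices with non-trivial stabilizer, so these vertices correspond to each other. A non-trivial stabilizer $\Delta_v$ belongs to $\V$, and hence equals $\Gamma_v$. Thus $\Delta_v=\Gamma_v$ for every vertex $v$ of $T_1$. Every edge of $T$ at $v$ is a $\Gamma_v$-translate of an edge of $T_1$ at $v$, so it lies in $T_1$. Hence $T_1=T$. Now $\Delta$ and $\Gamma$ act freely on the edges with the same orbits, so $\Delta=\Gamma$. This contradicts (I1).
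\end{proof}

Call a self-map $g$ of the vertex set of a tree \emph{monotone} if $y\in[x,z]$ implies $g(y)\in[g(x),g(z)]$. For an edge $e=[x,z]$ we then write $g(e)$ for the path $[g(x),g(z)]$, which may be a point. If $e_1\cdots e_l$ is a reduced path, then so is $g(e_1)\cdots g(e_l)$.

\begin{lemma}\label{mono}
Some splitting admits a monotone $\phi$-equivariant self-map.
\end{lemma}

\begin{proof}
Let $T$ and $T_n$ be as in Lemma \ref{vol}, with edges of length $1$. The splittings $T$ and $T_1$ have the same vertex groups, so there are equivariant maps between them in both directions, linear on edges. There are finitely many orbits of edges, so these maps are Lipschitz and their compositions are at bounded distance from the identity. This gives a Lipschitz $\phi$-equivariant quasi-isometric embedding $f\colon T\to T$.

Every point of $T_n$ lies on the axis of some $\gamma\in\phi^n(\Gamma)$. The image of this axis under $f$ is a $\phi(\gamma)$-invariant quasi-geodesic. It therefore stays uniformly close to the axis of $\phi(\gamma)$, which lies in $T_n$. Let $h\colon T_n\to T_n$ be $f$ followed by the nearest-point projection to $T_n$. Then $h$ is a quasi-isometric embedding with constants independent of $n$, and it is $\phi$-equivariant for the action through $\phi^n$. So there is $C\ge1$, independent of $n$, such that:
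\begin{enumerate}
\item[(i)] $h$ is $C$-Lipschitz;
\item[(ii)] if $y\in[x,z]$, then $h(y)$ is within $C$ of $[h(x),h(z)]$;
\item[(iii)] for every branch point $b$ of $T_n$, there is a branch point $\beta(b)$ of $T_n$ within $C$ of $h(b)$.
\end{enumerate}
Here a branch point is a vertex of valence at least $3$. Property (ii) is the stability of quasi-geodesics. For (iii), take three points far from $b$ in different directions. By (ii), $h(b)$ is within $C$ of the median of their images. This median is a branch point, because the three images are far from $h(b)$.

Since $\Gamma$ is torsion-free and non-cyclic, $T_n$ is not a line. Its branch points cut it into segments, which we call natural edges. Vertices with non-trivial stabilizer have infinite valence, so they are branch points. An Euler characteristic count now shows that there are at most $E=3r+2s$ orbits of natural edges. Put $R_0=1$ and $R_{i+1}=CR_i+2C$. By Lemma \ref{vol}, we can choose $n$ so that some natural edge is longer than $R_{E+1}$. For some $i\le E$, no natural edge has length in $(R_i,R_{i+1}]$. Collapse the natural edges of length at most $R_i$, and regard the others as edges. We get a splitting $S$. Write $[b]$ for the vertex of $S$ that is the image of a branch point $b$. By the choice of $i$,
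\[
d(b,b')\le R_{i+1}\quad\Longrightarrow\quad [b]=[b'] .
\]

Define $g([b])=[\beta(b)]$. If $b$ and $b'$ are the ends of a collapsed natural edge, then $d(\beta(b),\beta(b'))\le CR_i+2C$, so $g$ is well defined. The points $\beta(\gamma b)$ and $\phi(\gamma)\beta(b)$ are within $2C$ of each other, so $g$ is $\phi$-equivariant.

Three aligned vertices of $S$ can be written $[x],[y],[z]$ with $y\in[x,z]$. By (ii) and (iii), $\beta(y)$ is within $3C\le R_{i+1}$ of the segment $[\beta(x),\beta(z)]$. Its projection $y'$ to this segment is a branch point, so $[\beta(y)]=[y']$. This vertex lies between $[\beta(x)]$ and $[\beta(z)]$. Thus $g$ is monotone.
\end{proof}

A \emph{fork} in a graph is a pair of reduced paths $ee'$, $ee''$, where $e,e',e''$ are oriented edges and $e'\ne e''$.

\begin{theo}\label{imm}
Let $\phi$ be an indecomposable endomorphism of a non-cyclic marked group. Then there are $k\ge1$, an exact splitting $S$, and an injective $\phi^k$-equivariant map $g\colon S\to S$, sending vertices to vertices, such that:
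\begin{enumerate}
\item[(a)] for every edge $e$, the path $g(e)$ contains at least three edges from each orbit;
\item[(b)] there is a fork each of whose two paths lies in a translate of the image of an edge.
\end{enumerate}
All powers of $g$ also satisfy \textup{(a)} and \textup{(b)}, with the same fork.
\end{theo}

\begin{proof}
Consider the splittings that admit a monotone $\phi^k$-equivariant self-map $g$ for some $k\ge1$. They exist by Lemma \ref{mono}. Choose one, $S$, with the fewest orbits of edges. Let $Z$ be a $\Gamma$-invariant set of edges such that, for some $j\geq1$ and all $e\in Z$, the edges of $g^j(e)$ belong to $Z$. Then $g^j$ induces a monotone map on the tree obtained by collapsing $Z$. By the choice of $S$, the set $Z$ is empty or consists of all edges.

Apply this to the set of edges that $g$ maps to points. By (I2), $g$ is not constant, so this set is empty. Hence $g$ extends to an injective map $S\to S$, linear on edges. By (I3), $S$ is exact.

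The same observation shows that all powers of the transition matrix of $g$ on orbits of edges are irreducible. So this matrix is primitive. It is not the $1\times1$ matrix $(1)$. Indeed, in that case $g(S)$ would be the minimal subtree of $\phi^k(\Gamma)$ and would have a single orbit of edges, contrary to Lemma \ref{vol}. So the entries of its powers tend to infinity, and we obtain (a) after replacing $g$ by a power.

Call a path of length two \emph{used} if it lies in a translate of $g^j(e_0)$ for some oriented edge $e_0$ and some $j\ge1$. By (a), the same then holds with any larger exponent in place of $j$. So it remains to find a fork of used paths, and then to pass to a further power of $g$.

By (a), every oriented edge begins a used path. Suppose that it always begins only one. Then every edge lies on a unique line all of whose subpaths of length two are used. Call these lines leaves. They partition the edges of $S$, the group $\Gamma$ permutes them, and $g$ maps leaves to leaves. An element that takes one edge of a leaf to another edge of that leaf preserves the leaf. So the stabilizer of a leaf acts on it cocompactly, and freely on its edges. Being torsion-free, it is an infinite cyclic group of translations.

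Form the bipartite tree whose vertices are the leaves and the vertices of $S$, with adjacency given by incidence. Its edge stabilizers are trivial. Its non-trivial vertex stabilizers are the members of $\V$ and the stabilizers of leaves, and $\Gamma$ is not one of these. Thus its minimal subtree is a splitting that is not exact, and $\phi^k$ maps its vertex groups into vertex groups. This contradicts (I3).
\end{proof}

\section{Residually $p$ groups}\label{sect3}

For an endomorphism $\phi$ of a group $\Gamma$, let $L_\phi(\Gamma)$ be the direct limit of the sequence $\Gamma\xrightarrow{\phi}\Gamma\xrightarrow{\phi}\cdots$. Then $\HNN_\phi(\Gamma)=L_\phi(\Gamma)\rtimes\la t\ra$. If $\phi$ is injective, then $L_\phi(\Gamma)=\bigcup_{i\geq 0} t^{-i}\Gamma t^i$.

Call a group \emph{small} if it has only finitely many homomorphisms to each finite group. Finitely generated groups are small. Smallness passes to quotients, to subgroups of finite index and to finite free products. It passes from $\Gamma$ to $L_\phi(\Gamma)$, because $\mathrm{Hom}(L_\phi(\Gamma),P)$ is an inverse limit of copies of the finite set $\mathrm{Hom}(\Gamma,P)$. For a small group $\Gamma$, let $\Gamma(n)$ be the intersection of all subgroups of index at most $n$. It is fully invariant and has finite index. By Mal'cev's usual argument, a small residually finite group is Hopfian.

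Fix a set $\pi$ of primes, possibly empty. Call a group \emph{$\pi$-residual} if it is residually finite and has a subgroup of finite index that is residually $p$ for every $p\in\pi$. This property passes to subgroups and to overgroups of finite index. Free products of residually finite groups are residually finite, and free products of residually $p$ groups are residually $p$ \cite{Gr}. With the Kurosh theorem, this shows that finite free products of $\pi$-residual groups are $\pi$-residual.

An endomorphism $\phi$ of a marked group $(\Gamma,\V)$ is \emph{compatible} if it maps each member of $\V$ injectively into a member of $\V$. For $V\in\V$, let $V^{[j]}$ be the member containing $\phi^j(V)$, and let $V^\infty$ be the direct limit of $V^{[0]}\xrightarrow{\phi}V^{[1]}\xrightarrow{\phi}\cdots$. The conjugacy classes of the $V^{[j]}$ are eventually periodic. So $V^\infty\cong L_\psi(U)$ for some $U\in\V$ and some \emph{return map} $\psi\colon U\to U$, that is, the restriction to $U$ of a positive power of $\phi$ followed by an inner automorphism of $\Gamma$.

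The aim of this section is the following statement, from which we deduce Theorems \ref{main} and \ref{hyp}.

\begin{theo}\label{general}
Let $\phi$ be a compatible endomorphism of a small marked group $(\Gamma,\V)$. Suppose that $V^\infty$ is $\pi$-residual for every $V\in\V$, and that $\HNN_\phi(\Gamma)$ has no subgroup $\BS(1,n)$ with $n$ divisible by a prime in $\pi$. Then $L_\phi(\Gamma)$ is $\pi$-residual.
\end{theo}

\begin{rk}\label{moves}
Replacing $\phi$ by a positive power, or composing it with an inner automorphism, does not change $L_\phi(\Gamma)$ up to isomorphism. The new mapping torus embeds in the old one. If $\Delta\le\Gamma$ is $\phi$-invariant, then $L_\phi(\Delta)\le L_\phi(\Gamma)$ and $\HNN_\phi(\Delta)\le\HNN_\phi(\Gamma)$. Both inclusions are equalities if every element of $\Gamma$ is mapped into $\Delta$ by some power of $\phi$.
\end{rk}

Our first lemma explains why it is enough to study $L_\phi(\Gamma)$.

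\begin{lemma}\label{Ltot}
Suppose that $\Gamma$ is small and $L=L_\phi(\Gamma)$ is $\pi$-residual. Then $\HNN_\phi(\Gamma)$ is residually finite. Moreover, there is $n$ such that, for every $p\in\pi$, the group $L(n)\rtimes\la t^k\ra$ is residually $p$ for some $k\ge1$.
\end{lemma}

\begin{proof}
The subgroups $L(n)$ are normal in $\HNN_\phi(\Gamma)$ and have trivial intersection. The quotients by them are virtually cyclic. This gives the first statement.

Choose $n$ so that $N=L(n)$ is residually $p$ for all $p\in\pi$. Given $p$, choose $k$ so that $t^k$ acts trivially on the finite group $N/[N,N]N^p$. Since $N$ is small, its characteristic subgroups of $p$-power index have trivial intersection. Let $P$ be the quotient by one of them. Then $t^k$ acts trivially on the Frattini quotient of $P$, so it acts on $P$ with $p$-power order. Hence $N\rtimes\la t^k\ra$ maps onto the $p$-group $P\rtimes\Z/p^i\Z$ for all large $i$. These maps separate its elements.
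\end{proof}

The next two lemmas lift residual $p$-finiteness from a quotient.

\begin{lemma}\label{extend}
Let $N=W_1'*\dots*W_l'*R$, and let $W_j=g_jW_j'g_j^{-1}$ with $g_j\in N$. Any homomorphisms $\alpha_j\colon W_j\to P$ to a finite $p$-group $P$ have a common extension to $N$.
\end{lemma}

\begin{proof}
For $h=(h_1,\dots,h_l)\in P^l$, let $\beta_h\colon N\to P$ be trivial on $R$ and be given on $W_j'$ by $x\mapsto h_j^{-1}\alpha_j(g_jxg_j^{-1})h_j$. Put $\Theta(h)=(\beta_h(g_1),\dots,\beta_h(g_l))$. Suppose that $h$ and $h'$ agree modulo the $i$-th term of the lower central series of $P$. Then $\beta_h$ and $\beta_{h'}$ agree modulo the next term, and hence so do $\Theta(h)$ and $\Theta(h')$. As $P$ is nilpotent, some iterate of $\Theta$ is constant. So $\Theta$ has a fixed point $h$. For this $h$ we have $\beta_h(g_j)=h_j$, and therefore $\beta_h$ agrees with $\alpha_j$ on $W_j$.
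\end{proof}

Let $(\Gamma,\V)$ be a small marked group with an exact splitting $S$, and let $\phi$ be an injective endomorphism with $\phi(V)\in\V$ for all $V\in\V$. For $n\geq1$, let $K$ be the normal subgroup generated by all $V(n)$, $V\in\V$. Since $\phi(V(n))=\phi(V)(n)$, the map $\phi$ induces an endomorphism $\bar\phi$ of $\bar\Gamma=\Gamma/K$. We call $(\bar\Gamma,\bar\phi)$ the \emph{$n$-th filling}.

The group $\bar\Gamma$ is the free product of $F_r$ and the finite groups $V_i/V_i(n)$, and $K\cap V=V(n)$ for $V\in\V$. The quotient $\bar S=K\backslash S$ is a tree on which $\bar\Gamma$ acts with trivial edge stabilizers. Since $\bar S$ is a tree, $K$ is the free product of the groups $V(n)$, where $V$ runs over a suitable set of representatives of the $K$-conjugacy classes in $\V$.

\begin{lemma}\label{fill}
In this situation, suppose that each $V(n)$ is a proper subgroup of $V$ and is residually $p$ for all $p\in\pi$. Suppose also that $\bar\phi$ is injective and that $\bar L=L_{\bar\phi}(\bar\Gamma)$ is $\pi$-residual. Then $L=L_\phi(\Gamma)$ has a subgroup of finite index that is residually $p$ for all $p\in\pi$.
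\end{lemma}

\begin{proof}
Let $q\colon L\to\bar L$ be the natural surjection. Since $\bar\phi$ is injective, $\bar\Gamma\le\bar L$ and $\Gamma\cap\ker q=K$. The finite groups $q(V)$, $V\in\V$, fall into finitely many conjugacy classes. So we can choose $m$ such that $\bar L(m)$ meets all of them trivially and is residually $p$ for all $p\in\pi$. The subgroup $L_0=q^{-1}(\bar L(m))$ has finite index in $L$ and is normalized by $t$.

Let $p\in\pi$ and $1\ne w\in L_0$. We show that $w$ survives in a finite $p$-quotient of $L_0$. After conjugating by a power of $t$, we may assume that $w\in\Gamma$. If $q(w)\ne1$, we are done. So let $w\in K$. Then $w$ lies in a free factor $W_1*\dots*W_l$ of $K$, where $W_j=U_j(n)$ and the $U_j\in\V$ are pairwise non-conjugate under $K$. The groups $q(U_j)$ are non-trivial and fix distinct vertices of $\bar S$, so they are distinct.

Choose a normal subgroup $\bar L_1$ of $\bar L$, of $p$-power index in $\bar L(m)$, such that the finite set $\bigcup_jq(U_j)$ injects into $\bar L/\bar L_1$. Put $L_1=q^{-1}(\bar L_1)$. Then $U_j\cap L_1=W_j$. The $U_j$ have distinct images in $L/L_1$, so no two of them are conjugate by an element of $L_1$.

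Write $L_1$ as the increasing union of the small groups $N_i=L_1\cap t^{-i}\Gamma t^i$. Let $N_i$ act on $S$ through conjugation by $t^i$. Since $t^iU_jt^{-i}=\phi^i(U_j)\in\V$, the groups $W_1,\dots,W_l$ are the stabilizers in $N_i$ of vertices from distinct $N_i$-orbits. By Bass--Serre theory, $N_i$ has a free decomposition as in Lemma \ref{extend}.

The group $W_1*\dots*W_l$ is residually $p$, so it has a homomorphism $\alpha$ to a finite $p$-group $P$ with $\alpha(w)\ne1$. By Lemma \ref{extend}, the set of extensions of $\alpha$ to $N_i$ is non-empty for every $i$, and by smallness it is finite. An inverse limit of non-empty finite sets is non-empty, so $\alpha$ extends to $L_1$. The kernel of this extension does not contain $w$. Its normal core in $L_0$ has $p$-power index, because $L_1$ is normal of $p$-power index in $L_0$.
\end{proof}

To handle the fillings we need the following known results. An \emph{immersion} of a graph is a locally injective map that sends vertices to vertices. In particular, it is a $\pi_1$-injective train track map.

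\begin{theo}\label{quoted}
Let $f$ be an immersion of a finite connected graph without vertices of valence one into itself, fixing a vertex. Let $M$ be the fundamental group of its mapping torus.
\begin{enumerate}
\item \textup{(Mutanguha \cite{Mu1}.)} If there are no $k,d\ge1$ and non-trivial loop $u$ with $f^k(u)$ freely homotopic to $u^d$, then $M$ is hyperbolic.
\item \textup{(Hagen--Wise \cite[Theorem B]{HW}.)} If $M$ is hyperbolic, the transition matrix of $f$ is irreducible, and no power of $f$ maps an edge to itself, then $M$ acts freely and cocompactly on a $\mathrm{CAT}(0)$ cube complex.
\item \textup{(Agol \cite[Theorem 1.1]{Ag}, Haglund--Wise \cite{HaW}.)} A hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex has a subgroup of finite index that embeds in a finitely generated right-angled Artin group.
\end{enumerate}
\end{theo}

Finitely generated right-angled Artin groups are residually torsion-free nilpotent \cite{DK}, and hence residually $p$ for every $p$ \cite{Gr}.

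\begin{lemma}\label{graph}
Let $f\colon X\to X$ be an immersion of a finite connected graph. Suppose that $X$ is the union of edge-disjoint connected $f$-invariant subgraphs $X_j$ such that, for each $j$:
\begin{enumerate}
\item[(a)] the image of every edge of $X_j$ crosses every edge of $X_j$ at least three times;
\item[(b)] $X_j$ has a fork each of whose two paths lies in the image of an edge of $X_j$.
\end{enumerate}
Then $L_{f_*}(\pi_1X)$ is $\pi$-residual for every set of primes $\pi$.
\end{lemma}

\begin{proof}
The hypotheses pass to powers of $f$, so we may assume that $f$ fixes a vertex in each $X_j$. By (a), $X_j$ has no vertices of valence one.

Suppose that $u$ is a non-trivial cyclically reduced loop in $X_j$ and that $f^k(u)$ is freely homotopic to $u^d$. As $f$ is an immersion, $f^k(u)$ is a cyclic permutation of $u^d$. Let $\Lambda$ be the set of finite subpaths of the bi-infinite periodic path $\cdots uuu\cdots$ and of its reverse. Then $f^k(\Lambda)\subseteq\Lambda$. By (a), $\Lambda$ contains all oriented edges of $X_j$. By (b) for $f^k$, it contains a fork $ee'$, $ee''$. So it contains $f^{kN}(e)f^{kN}(e')$ and $f^{kN}(e)f^{kN}(e'')$ for all $N$. For large $N$, the path $f^{kN}(e)$ is longer than $u$. Every path in $\Lambda$ has period $|u|$, so $f^{kN}(e')$ and $f^{kN}(e'')$ begin with the same edge. This is impossible for an immersion.

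Thus all three parts of Theorem \ref{quoted} apply to $f|_{X_j}$. It follows that the group $L_j=L_{f_*}(\pi_1X_j)$, a subgroup of the corresponding group $M$, is $\pi$-residual.

Finally, $L_{f_*}(\pi_1X)$ is the fundamental group of the mapping telescope of the sequence $X\to X\to\cdots$. This telescope is obtained by gluing the telescope of each $X_j$, along the telescope of its vertex set, to the telescope of the vertex set of $X$. The telescope of a self-map of a finite set is a forest with finitely many components. By van Kampen's theorem, $L_{f_*}(\pi_1X)$ is the free product of the $L_j$ and a free group of finite rank. So it is $\pi$-residual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use induction on the complexity $c=2r+s$. The case $c=0$ is trivial. Remark \ref{moves} will be used throughout.

\emph{Step 1: enlarging the members of $\V$.} For $x\in V_i$ write $\phi(x)=g_i\phi_i(x)g_i^{-1}$, where $\phi_i\colon V_i\to V_{\sigma(i)}$ is injective. We can identify $V_i^\infty$ with the direct limit of $V_i\to V_{\sigma(i)}\to V_{\sigma^2(i)}\to\cdots$. Then $\phi_i$ extends to an isomorphism $V_i^\infty\to V_{\sigma(i)}^\infty$. The same formula now extends $\phi$ to the group $V_1^\infty*\dots*V_s^\infty*F_r$, which contains $\Gamma$. This is a small marked group of complexity $c$, and each of its elements is mapped into $\Gamma$ by a power of $\phi$.

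So we may assume that $\phi(V)\in\V$ for all $V\in\V$. Then $V\cong V^\infty$ is $\pi$-residual. Hence $\Gamma$ is $\pi$-residual, and in particular Hopfian.

\emph{Step 2: passing to the image.} Put $\Delta=\phi(\Gamma)$. By the Kurosh theorem, $\Delta=U_1*\dots*U_{s'}*F_{r'}$, where the $U_j$ represent the $\Delta$-conjugacy classes of the non-trivial intersections $\Delta\cap V$, $V\in\V$. The groups $\phi(V_i)$ are among these intersections. Let $s''\le s$ be the number of classes they represent. Killing these classes leaves a free product generated by $r$ elements. By Grushko's theorem, $r'+s'-s''\le r$. So $r'$ and $s'$ are finite, and
\[
2r'+s'\le r'+r+s''\le 2r+s .
\]
We have $2r'+s'=c$ only if $r'=r$ and $s'=s''=s$.

Mark $\Delta$ by the non-trivial intersections $\Delta\cap V$. Then $\phi|_\Delta$ is compatible and $(\Delta\cap V)^\infty\cong V$, since $\phi(V)\le\Delta$. If $2r'+s'<c$, we are done by induction.

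Otherwise $\Delta\cong\Gamma$, so $\phi$ is injective by the Hopf property. Also every non-trivial $\Delta\cap V$ is the image of a member of $\V$, so $\phi^{-1}(V)\in\V\cup\{1\}$. If $\phi$ is surjective, then $L_\phi(\Gamma)=\Gamma$ and we are done. If $\Gamma$ is cyclic, then $\HNN_\phi(\Gamma)=\BS(1,d)$ and $L_\phi(\Gamma)=\Z[1/d]$ for some $d\neq0$. This group is $\pi$-residual because $d$ has no prime factor in $\pi$. So we may assume that $\Gamma$ is non-cyclic and that (I1) holds.

\emph{Step 3: invariant splittings.} Let $\A$ be the set of vertex groups of a splitting. Write $\Gamma=A_1*\dots*A_m*F_{r_0}$, where the $A_j$ represent the conjugacy classes in $\A$. A member of $\V$ that meets $A\in\A$ non-trivially lies in $A$. By the Kurosh theorem, $A$ is marked by the members of $\V$ that it contains. Let $c(A)$ be its complexity. Counting conjugacy classes in $\V$, and computing the rank of the quotient of $\Gamma$ by all members of $\V$, gives
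\[
c=2r_0+c(A_1)+\dots+c(A_m).
\]
Here $c(A_j)\ge1$, with equality exactly when $A_j\in\V$. Since $\Gamma\notin\A$, we have $c(A_j)<c$. So by induction $L_\psi(A)$ is $\pi$-residual for every $A\in\A$ and every return map $\psi\colon A\to A$.

If (I2) fails, then $\phi^k(\Gamma)\le A$ for some such $A$ and some $k$. Then $L_\phi(\Gamma)=L_{\phi^k}(A)$ is $\pi$-residual. If (I3) fails, then for some non-exact splitting some $\phi^k$ is a compatible endomorphism of $(\Gamma,\A)$. We have just seen that the groups $A^\infty$ are $\pi$-residual. The complexity of $(\Gamma,\A)$ is $2r_0+m<c$, so induction applies again. We may therefore assume that $\phi$ is indecomposable.

\emph{Step 4: filling.} Take $S$, $g$ and a fork $ee'$, $ee''$ from Theorem \ref{imm}, and replace $\phi$ by $\phi^k$. Consider the $n$-th filling. The map $g$ induces a $\bar\phi$-equivariant map $\bar g\colon\bar S\to\bar S$.

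Two edges starting at a vertex $v$ of $S$ have the same image in $\bar S$ only if they differ by an element of $\Gamma_v(n)$. Since $\Gamma_v$ is residually finite and acts freely on edges, a given pair of distinct edges at $v$ stays distinct for all large $n$, and so do its translates. Take $n$ so large that this holds for:
\begin{itemize}
\item the two edges at each interior vertex of each path $g(e_0)$, where $e_0$ is an edge;
\item the first edges of $g(e_1)$ and $g(e_2)$, for all distinct edges $e_1,e_2$ starting at a common vertex with trivial stabilizer;
\item the pair $e',e''$.
\end{itemize}
These pairs form finitely many orbits. We also take $n$ so large that every $V(n)$ is a proper subgroup of $V$ and is residually $p$ for all $p\in\pi$.

Then $\bar g$ is locally injective, except possibly at the image of a vertex $v$ with stabilizer $V\in\V$. For such $v$, the stabilizer of $g(v)$ is $\phi(V)$. Let $e_1,e_2$ start at $v$, and suppose that the first edges of $g(e_1)$ and $g(e_2)$ differ by an element of $\phi(V)(n)$. This element is $\phi(x)$ with $x\in V(n)$. Then $g(xe_1)$ and $g(e_2)$ have the same first edge, so $xe_1=e_2$. Thus $\bar g$ is locally injective everywhere, and hence injective. As $\bar\Gamma$ acts freely on the edges of $\bar S$, it follows that $\bar\phi$ is injective.

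We show in Step 5 that $\bar L=L_{\bar\phi}(\bar\Gamma)$ is $\pi$-residual. Lemma \ref{fill} then gives the required subgroup of finite index in $L_\phi(\Gamma)$. Also, any non-trivial element of $\Gamma$ survives in $\bar\Gamma\le\bar L$ when $n$ is large. Every element of $L_\phi(\Gamma)$ is conjugate into $\Gamma$ by a power of $t$, so $L_\phi(\Gamma)$ is residually finite. This will complete the proof.

\emph{Step 5: passing to a finite graph.} The group $\bar\Gamma$ is finitely generated and virtually free. Choose $m$ with $\bar\Gamma(m)$ torsion-free, and put $B=\bigcup_{j\ge0}\bar\phi^{-j}(\bar\Gamma(m))$. This is an increasing union, so $B$ is a normal subgroup of finite index with $\bar\phi^{-1}(B)=B$. It is torsion-free because $\bar\phi$ is injective. The map $\bar\phi$ induces an automorphism of the finite group $Q=\bar\Gamma/B$. After passing to a power, we may assume that this automorphism is the identity. The subgroup $L_{\bar\phi}(B)$ has finite index in $\bar L$.

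The group $B$ acts freely on $\bar S$. So $X=B\backslash\bar S$ is a finite connected graph with fundamental group $B$. The map $\bar g$ induces an immersion $f\colon X\to X$ that commutes with the action of $Q$. The $Q$-orbits of edges of $X$ correspond to the $\Gamma$-orbits of edges of $S$.

Among the non-empty sets of edges of $X$ that are invariant under some positive power of $f$, choose a minimal one, $X_1$. Replace $f$ by a power that preserves it. By minimality, the transition matrix of $f$ on $X_1$ is primitive, and the $Q$-translates $X_j$ of $X_1$ are pairwise equal or edge-disjoint. They cover $X$ by Theorem \ref{imm}(a). After passing to a further power, condition (a) of Lemma \ref{graph} holds, and this shows that the $X_j$ are connected.

By the choice of $n$, the fork $ee'$, $ee''$ maps to a fork in $X$. Since $f$ commutes with $Q$, each of its two paths lies in the $f$-image of an edge. Both paths contain the image of $e$, so they lie in the same $X_j$, as do these two edges. Translating by $Q$ gives condition (b) of Lemma \ref{graph} for every $j$. By that lemma, $L_{\bar\phi}(B)$ is $\pi$-residual, and hence so is $\bar L$.
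\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We proved that (1) implies (2) in the introduction. Let $\pi$ be the set of all primes satisfying (2). By Theorem \ref{general} with $\V=\emptyset$, the group $L=L_\phi(F)$ is $\pi$-residual. Take $n$ from Lemma \ref{Ltot} and put $F_0=F\cap L(n)$. Then $L(n)\rtimes\la t^k\ra=\HNN_{\phi^k}(F_0)$. This gives (1) and the last statement of the theorem.

If $u\neq1$ and $\phi^k(u)$ is conjugate to $u^n$, then $\BS(1,n)$ embeds in $\HNN_\phi(F)$ by Remark \ref{moves}. So (2) implies (3).

Conversely, let $\la a,s\ra\cong\BS(1,n)$ be a subgroup with $p\mid n$. Since $n\ne1$, we have $a\in L$. Since $L$ is locally free, $s\notin L$. After conjugating, we may assume that $a\in F$. Write $s=t^{-i}xt^j$ with $x\in F$ and distinct $i,j\ge0$. Then $\phi^j(a)$ is conjugate in $F$ to $\phi^i(a)^n$. If $j<i$, then iterating this relation shows that $\phi^j(a)$ is an $n^m$-th power in $F$ for every $m$, which is impossible. So $j>i$, and (3) fails for $u=\phi^i(a)$ and $k=j-i$.
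\end{proof}

\begin{proof}[Proof of Corollary \ref{eigen}]
Suppose that condition (3) fails for $p$. Then $\psi(u)=u^n$ for some $u\neq1$ and some multiple $n$ of $p$, where $\psi$ is $\phi^k$ followed by an inner automorphism. By uniqueness of roots, we may assume that $u$ is not a proper power.

We claim that $u\notin[F,F]$. The proof is a known induction on the rank; see \cite{NB}, where it is attributed to Logan and to Button. The claim is clear if $u$ belongs to a basis. Otherwise we use a theorem of Baumslag and Steinberg \cite{BaS}: if a word $w$ in $r$ letters is neither primitive nor a proper power, and $w(y_1,\dots,y_r)=y^d$ in a free group with $d>1$, then $\la y_1,\dots,y_r,y\ra$ has rank less than $r$. It shows that the $\psi$-invariant subgroup $F'=\la\psi(F),u\ra$ has smaller rank than $F$. By induction $u\notin[F',F']$, and so $\psi(u)=u^n\notin[F',F']$. Since $\psi([F,F])\le[F',F']$, the claim follows.

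Thus $n$ is an eigenvalue of $\phi^k$ on $F/[F,F]$. All eigenvalues are algebraic integers, so $n\mid\delta^k$. Hence $p\mid\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
The conditions are clearly necessary. For the converse, take $\pi=\emptyset$ or $\pi=\{p\}$, so that $G$ is $\pi$-residual. A hyperbolic group has finitely many conjugacy classes of elements of finite order, so $\Gamma=G(m)$ is torsion-free for large $m$. The group $\HNN_\phi(\Gamma)$ has finite index in $\HNN_\phi(G)$.

Mark $\Gamma$ by its Grushko decomposition, so that the $V_i$ are freely indecomposable and non-cyclic. By the Kurosh theorem, $\phi$ is compatible. By a theorem of Sela \cite{Se}, every injective endomorphism of a non-cyclic, freely indecomposable, torsion-free hyperbolic group is an automorphism. So all return maps are automorphisms. Each $V^\infty$ is therefore isomorphic to some $V_i$, and hence is $\pi$-residual. Now apply Theorem \ref{general} and Lemma \ref{Ltot}.
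\end{proof}

\section{Linear groups}\label{sect4}

In this section we prove Theorem \ref{lin}. As in \cite{BS1,BS2}, the idea is to find a periodic point over a finite field and to study its $p$-adic neighbourhood. A similar use of periodic points appears in \cite{Am}. We need the following theorem of Hrushovski \cite{Hr}; a published proof is in \cite[Theorem 0.1]{Va}.

\begin{theo}\label{frob}
Let $Z$ be an irreducible variety over $\bar\F_q$ that is defined over $\F_q$, and let $\mathrm{Fr}_q$ be its Frobenius map. Let $c_1,c_2\colon Z_0\to Z$ be dominant morphisms from an irreducible variety $Z_0$. Then for all large $m$ there is $y\in Z_0(\bar\F_q)$ with $c_2(y)=\mathrm{Fr}_q^m(c_1(y))$.
\end{theo}

\begin{lemma}\label{ring}
Let $G$ and $\phi$ be as in Theorem \ref{lin}. After replacing $\phi$ by a power, there are a finitely generated domain $A$ of characteristic zero, an injective endomorphism $\alpha$ of $A$, and a faithful representation $\rho\colon G\to\GL_N(A)$ with $\alpha\circ\rho=\rho\circ\phi$.
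\end{lemma}

\begin{proof}
Let $G\le\GL_N(\mathbb K)$. Let $R$ be the finitely generated commutative ring that represents the functor $\mathrm{Hom}(G,\GL_N(-))$, and let $\rho\colon G\to\GL_N(R)$ be the universal representation. Then $\phi$ induces an endomorphism $\alpha$ of $R$ with $\alpha\circ\rho=\rho\circ\phi$. The inclusion of $G$ corresponds to a homomorphism $\varepsilon\colon R\to\mathbb K$. Put $P_j=\ker(\varepsilon\alpha^j)$. Then $R/P_j$ is a domain of characteristic zero, and $\rho$ is faithful modulo $P_j$ because $\phi^j$ is injective.

The radical ideals $\bigcap_{j\ge i}P_j$ increase with $i$, so they stabilize at some ideal $I$. Since $\alpha^{-1}(P_j)=P_{j+1}$, we have $\alpha^{-1}(I)=I$. So $I$ is the intersection of the preimages of its finitely many minimal primes. Each minimal prime therefore contains, and hence equals, one of these preimages. Thus $\alpha^{-1}$ permutes the minimal primes of $I$. For large $j$, the prime $P_j$ contains one of them, say $P$. Pass to a power so that $\alpha^{-1}(P)=P$, and take $A=R/P$.
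\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Take $A,\alpha,\rho$ from Lemma \ref{ring}. Put $Y=\mathrm{Spec}\,A$ and $d=\dim Y_\Q$, and let $\Phi\colon Y\to Y$ be induced by $\alpha$. The fraction field of $A$ is a finite separable extension of its image under $\alpha$. So $\Phi$ is \'etale on a non-empty open set $U\subseteq Y$. For all but finitely many $p$, the fibre of $Y$ over $p$ has dimension $d$, while the fibre of $Y\setminus U$ is empty or has smaller dimension. Fix such a prime.

The generic points of the $d$-dimensional components of $Y_{\bar\F_p}$ lie over $U$, where $\Phi$ is quasi-finite. So $\Phi$ maps each of these components dominantly to another one. Hence some $\Phi^k$ maps one of them, $Z$, dominantly to itself. The points of $Z$ that lie over the \'etale locus of $\Phi^k$ form a non-empty open set $Z_0$. Apply Theorem \ref{frob} to the inclusion $Z_0\to Z$ and to $\Phi^k\colon Z_0\to Z$. We obtain a homomorphism $y\colon A\to\bar\F_p$ such that $y\circ\alpha^k$ is $y$ followed by a power of the Frobenius automorphism, and $\Phi^k$ is \'etale at the maximal ideal $\m=\ker y$.

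Then $\alpha^{-k}(\m)=\m$, and $\alpha^k$ induces an automorphism of the finite field $A/\m$. Being \'etale at $\m$, it extends to an automorphism $\hat\alpha$ of the completion $\hat A_\m$. By Krull's intersection theorem, $A$ embeds in $\hat A_\m$. Therefore
\[
t^{-kj}xt^{kj}\longmapsto\hat\alpha^{-j}(\rho(x)),\qquad x\in G,\ j\ge0,
\]
is a well-defined embedding of $L_\phi(G)$ in $\GL_N(\hat A_\m)$. The congruence subgroup of level $\m$ has finite index in the latter group and is residually $p$. So $L_\phi(G)$ is $\{p\}$-residual, and Lemma \ref{Ltot} completes the proof.
\end{proof}

The assumption on the characteristic is necessary. For a prime $\ell$, let $\phi$ be the Frobenius endomorphism of the linear group $\F_\ell[x^{\pm1}]\rtimes\la x\ra$. Its mapping torus contains both $\BS(1,\ell)$ and an infinite $\ell$-group, so it is virtually residually $p$ for no prime $p$.

\end{document}
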